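\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathcal T}}
\newcommand{\Hh}{{\mathcal H}}

\begin{document}

\title[Permuting Laplace eigenvalues]{Permuting Laplace eigenvalues along paths in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\T_g$ denote the Teichm\"uller space of closed hyperbolic surfaces of genus $g\ge 2$. Fenchel--Nielsen coordinates identify it, as a real-analytic manifold, with ${\mathbb R}^{6g-6}$. Each $X\in\T_g$ has Laplace eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, and we call $k$ the {\em rank} of $\lambda_k$. Along a real-analytic path in $\T_g$ the eigenvalues can be arranged into real-analytic {\em branches} \cite{Kat}, \cite[Theorem 14.9.3]{Bus}. A branch changes its rank when it crosses another. We ask which changes of rank are possible.

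An {\em $N$-marked surface} $(X;k_1,\dots,k_N)$ consists of $X\in\T_g$ and distinct positive integers $k_i$ such that each $\lambda_{k_i}(X)$ is simple. It is {\em linked} to $(X';k_1',\dots,k_N')$ if there is a real-analytic path from $X$ to $X'$ along which, for each $i$, the branch that starts at $\lambda_{k_i}(X)$ ends at $\lambda_{k_i'}(X')$.

\begin{eg}[Genus two]
Every surface of genus two has a hyperelliptic involution. The eigenfunction of a simple eigenvalue is even or odd, and its parity is constant along a branch. Hence an even eigenvalue is never linked to an odd one.
\end{eg}

In higher genus there is no obstruction at all.

\begin{thm}[Main Theorem]\label{Main}
Let $g\ge3$ and $N\ge1$. Any two $N$-marked surfaces of genus $g$ are linked.
\end{thm}

Thus any permutation of finitely many positive simple eigenvalues of $X$ is produced by a real-analytic loop based at $X$. For example, some loop exchanges $\lambda_1$ with $\lambda_{1000}$ and returns the eigenvalues between them to their places, provided these are all simple. It also follows that no gap $\lambda_{k+1}-\lambda_k$ with $k\ge1$ stays open on all of $\T_g$.

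The theorem says that the positive eigenvalues of all surfaces of genus $g$ are the values of one multivalued analytic function, whose monodromy is $N$-transitive for every $N$.

\begin{coro}\label{Irred}
Let $g\ge3$, let $F$ be real-analytic on $\T_g\times(0,\infty)^N$, and let $k_1,\dots,k_N$ be distinct positive integers. Suppose that
\[
F\big(X,\lambda_{k_1}(X),\dots,\lambda_{k_N}(X)\big)=0
\]
for $X$ in a nonempty open set. Then the same equation holds for every $X\in\T_g$ and every choice of distinct positive ranks. If $F$ is a polynomial in its last $N$ variables, then $F=0$.
\end{coro}

For $N=1$ this says that the hypersurface $\{(X,\lambda_k(X)):k\ge1\}$ is irreducible. Equivalently, the zeros of the Selberg zeta function that come from positive eigenvalues cannot be divided into two families defined by analytic equations in $X$ and $\lambda$.

S.~Wolpert \cite{Wlp92} proved that every branch has a finite limit when a geodesic is pinched, and C.~Judge \cite{Jdg02} extended this to warped product degenerations. These theorems do not identify the limit. A branch might converge to a cusp form eigenvalue, crossing infinitely many other branches on the way. This possibility underlies Wolpert's work on the disappearance of cusp forms \cite{Wlp94}, and it is the main obstacle to Theorem \ref{Main}. We show that it is exceptional.

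\begin{thm}\label{Limit}
Let $\gamma$ separate the surface into two pieces of genus at least two, and let $X_t$ be the Fenchel--Nielsen ray along which $\gamma$ has length $t$. For a residual set of limit surfaces the following holds. For every $\Lambda$, all eigenvalues of $X_t$ in $[0,\Lambda]$ are simple when $t$ is small. Consequently every branch eventually has constant rank, and its limit is at most $\frac14$.
\end{thm}

The closest earlier result on changes of rank that we know is due to S.~Mondal \cite{Mnd}. He used symmetric surfaces to find, in each genus, a branch that starts as $\lambda_1$ and later exceeds $\frac14$. Corollary \ref{Irred} is an analogue of the irreducibility found by Bender and Wu \cite{BW} for the quartic oscillator, and proved by Eremenko and Gabrielov \cite{EG}. There the continuation is along complex paths. Here the paths are real, so they must pass exactly through multiple eigenvalues. That a chain of conical crossings excludes relations among eigenvalues was observed in \cite{BGRS}. We do not show that multiple eigenvalues have codimension two everywhere in $\T_g$, and we do not determine the linking classes in genus two.

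The proof has two parts. In the first we bring the marked branches to the frontier at finite ranks. In \S\ref{Collar} we show that a crossing near the frontier produces a cusp form with exponentially small error. In \S\ref{Cone} we continue the length $t$ to imaginary values, where the short geodesic becomes a cone point. A quasi-analyticity argument (Appendix \ref{QA}) turns the approximate cusp form into an eigenfunction that vanishes at the cone point. We then open the cone angle to $2\pi$, which gives a smooth surface of lower genus. Induction on the genus yields Theorem \ref{Limit} in \S\ref{Ray}.

In the second part we permute the finite ranks. We send one odd eigenvalue of a symmetric surface through the other small eigenvalues in \S\ref{Small}, and through the eigenvalues that accumulate at $\frac14$ in \S\ref{Threshold}. Each passage gives a transposition, by a criterion proved in \S\ref{Paths}. Genus three needs an additional tunnelling estimate, given in \S\ref{Three}. The proof is completed in \S\ref{End}.

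Several ingredients come from earlier work. Testing a branch at its crossings with the spectrum of the zeroth Fourier mode is the method of Hillairet and Judge \cite{HJ}. Deforming a cusp into a cone point goes back to \cite{Jdg95}. Detecting a multiple eigenvalue by the sign change of an eigenfunction is due to Longuet-Higgins \cite{LH}.

\section{Tracking along paths}\label{Paths}

Locally the hyperbolic metric can be chosen to depend real-analytically on $X\in\T_g$. Hence $\log\lambda_k$ is locally Lipschitz, uniformly in $k\ge1$. Over a compact analytic path only finitely many branches meet a given bounded interval.

\begin{lem}\label{Link}
\begin{enumerate}
\item[(a)] If the eigenvalues of ranks $k_1,\dots,k_N$ are simple along a continuous path, then its endpoints, marked by these ranks, are linked.
\item[(b)] Linking is an equivalence relation.
\item[(c)] If one surface in $\T_g$ has simple spectrum, then such surfaces are dense.
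\end{enumerate}
\end{lem}

\begin{proof}
For (a), approximate the path by a polynomial path with the same endpoints.

For (b), let $c$ be the concatenation of two linking paths. The marked branches are simple at the ends and at the junction. Hence they are simple except at finitely many times $s_j$, near which $c$ is analytic. Choose $m$ so that near $s_j$ each marked branch is at distance at least a constant times $|s-s_j|^{m-1}$ from the other branches. By Hermite interpolation and Weierstrass' theorem there is a polynomial path $\tilde c$, with the same endpoints, such that $|\tilde c-c|\le\eta\prod|s-s_j|^m$ with $\eta$ as small as we wish. For $s\ne s_j$ each marked branch $\mu$ is then accompanied by a unique, simple eigenvalue $\tilde\mu=\mu+O(\eta\prod|s-s_j|^m)$ of $\tilde c(s)$. The analytic continuation of $\tilde\mu$ across $s_j$ also agrees with $\mu$ up to $O(|s-s_j|^m)$, so it is again $\tilde\mu$.

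For (c), note that along a line through the given surface no two branches are identical. So the spectrum is simple at all but countably many points of the line.
\end{proof}

\begin{lem}[Transposition Criterion]\label{Swap}
Let $Q$ be a closed rectangle mapped real-analytically into $\T_g$. Suppose that $\lambda_{k-1}<\lambda_k$ and $\lambda_{k+1}<\lambda_{k+2}$ on $Q$, that $\lambda_k<\lambda_{k+1}$ on $\partial Q$, and that the bundle of $\lambda_k$-eigenlines over $\partial Q$ is not orientable. Then every neighbourhood of $Q$ contains an analytic loop, based at any given point of $\partial Q$, that exchanges the ranks $k$ and $k+1$.
\end{lem}

\begin{proof}
The eigenfunctions of ranks $k$ and $k+1$ span an analytic plane bundle. In a local analytic orthonormal frame the traceless part of the Laplacian is $\left(\begin{smallmatrix}p&q\\ q&-p\end{smallmatrix}\right)$. The ideal $(p,q)$ does not depend on the frame. Finitely many blow-ups at interior points give a surface $\widetilde Q$ on which this ideal is locally principal: $(p,q)=m\cdot(p',q')$ with $(p',q')$ nowhere zero. The eigenlines of the matrix with entries $p',q'$ are analytic, and they form a double cover of $\widetilde Q$.

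If this cover were trivial, the $\lambda_k$-eigenline would extend from $\partial Q$ to a line bundle on $\widetilde Q$. Since $\partial Q$ bounds modulo $2$, the bundle would be orientable along $\partial Q$. So the cover is not trivial, and some loop exchanges its sheets. An analytic approximation of this loop projects to the required one.
\end{proof}

The following observation will verify the last hypothesis. Let $Q=[u_-,u_+]\times[-\tau_0,\tau_0]$. Suppose that an involution conjugates the operator at $(u,\tau)$ to that at $(u,-\tau)$, and that the eigenvector is odd at $(u_-,0)$ and even at $(u_+,0)$. Choose a unit section over the upper half of $\partial Q$ and reflect it. The two sections agree at one end and are opposite at the other, so the bundle is not orientable. We call this the {\em parity argument}.

\section{Preliminaries concerning the collar}\label{Collar}

Let $Y$ be a finite-area hyperbolic surface with one cusp. Keeping its Fenchel--Nielsen coordinates fixed, replace the cusp by a cone point of small angle $\alpha$ \cite{TWZ}, or by a boundary geodesic of length $t$. Call the results $Y(\alpha)$ and $Y(it)$, and put $Y(0)=Y$. In all three cases the metric of the end is
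\begin{equation}\label{Metric}
V_\alpha(w)\,(dw^2+dx^2),\qquad V_\alpha(w)=\frac{\alpha^2}{\sinh^2(\alpha w)},\qquad x\in{\mathbb R}/{\mathbb Z}.
\end{equation}
For $\alpha=it$ the geodesic is at $w=\pi/2t$. Removing $\{w>w_0\}$ leaves the {\em core} $Y^c$. The holonomy is analytic in the coordinates of $Y$ and in $\alpha^2$. So the cores can be realized by metrics on a fixed compact surface that are analytic in these parameters and have the form (\ref{Metric}) near the boundary. We extend their coefficients to small complex $\alpha$. We write $\psi_n(w)$ for the Fourier modes of $\psi$ in $x$.

Given $Y_1$ and $Y_2$, glue $Y_1(it)$ to $Y_2(it)$ along their boundary $\gamma$ with a fixed twist angle. This defines the {\em ray} $X_t$. We use two known theorems.
\begin{itemize}
\item[(W)] Each branch along $X_t$ has a finite limit as $t\to0$ \cite{Wlp92}, \cite[Theorem 1.1]{Jdg02}.
\item[(OR)] A connected finite-area hyperbolic surface of Euler characteristic $\chi$ has at most $-\chi$ eigenvalues in $[0,\frac14]$, counted with multiplicity \cite{OR}, \cite{BMM}.
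\end{itemize}

Let $\rho$ be the signed distance from $\gamma$. The collar between the cores is $|\rho|\le T$, with $T=\log(1/t)+O(1)$. If $\Delta\psi=\lambda\psi$, then $f=(t\cosh\rho)^{1/2}\psi_0$ satisfies
\begin{equation}\label{Zero}
f''=\left(\tfrac14-\lambda+\tfrac14\,{\rm sech}^2\rho\right)f,
\end{equation}
and $\int f^2d\rho$ is the squared norm of the zeroth mode. Test functions of this kind give, for each $k$,
\begin{equation}\label{Quarter}
\lambda_k(X_t)\le\tfrac14+o(1).
\end{equation}

Fix $\Lambda$ and let $0\le\lambda\le\Lambda$. Put $\Gamma=T$ if $\lambda\ge\frac14-T^{-2}$, and $\Gamma=1/t$ otherwise; the choice $\Gamma=1/t$ is always allowed. By Gronwall's inequality the transfer matrices of (\ref{Zero}) and their $\lambda$-derivatives are $O(\Gamma^C)$. When $\Gamma=T$ they are $O(T^2)$ and $O(T^5)$ respectively. Here and below $C$ and $c$ denote positive constants independent of $t$. All estimates of this section are locally uniform in $Y_1,Y_2$.

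Let $S=\{0<|\alpha|<\alpha_0,\ |\arg\alpha|<3\pi/4\}$, where $\alpha_0$ is decreased as needed. A bounded holomorphic function $F(\alpha,\lambda)$ on $S\times D$, with values in a Banach space, is {\em admissible} if, uniformly in $\lambda\in D$,
\[
F(\alpha,\lambda)=F(0,\lambda)+O(|\alpha|),\qquad
F(\alpha,\lambda)-F(-\alpha,\lambda)=O(e^{-c/|\alpha|})\ \text{ for }\pm\alpha\in S.
\]
A nonzero mode of an eigenfunction satisfies
\begin{equation}\label{Mode}
\psi_n''=(k^2-\lambda V_\alpha)\psi_n,\qquad k=2\pi|n|.
\end{equation}

\begin{lem}\label{Jost}
Let $w_0$ be large in terms of $\Lambda$. For $|\lambda|<\Lambda+1$ and $\alpha\in S\cup\{0\}$, equation (\ref{Mode}) has a solution $E_n$ on $w_0\le w\le1/|\alpha|$ such that
\[
|E_n|+|E_n'|/k\le Ce^{-kw},\qquad |E_n(w_0)|\ge\tfrac12e^{-kw_0}.
\]
For $\alpha\ge0$ it is the solution that decays as $w\to\infty$. If $N_n=-E_n'(w_0)/E_n(w_0)$, then $|N_n-k|\le1$, and the sequence $(N_n-k)_n$ is admissible with values in $\ell^\infty$.
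\end{lem}

\begin{proof}
Put $E_n=e^{-kw}m(w)$, where
\[
m(w)=1-\lambda\int_w^\infty\frac{1-e^{-2k(v-w)}}{2k}\,V_\alpha(v)\,m(v)\,dv
\]
and the integral is taken along the ray of direction $e^{-i\arg(\alpha)/2}$. On this ray ${\rm Re}(v-w)\ge0$, and $\alpha v$ is within distance $1$ of the sector $|\arg z|\le3\pi/8$. Since $\pi\sin(\pi/8)>1$, it follows that $|V_\alpha(v)|\le C|v|^{-2}$. Hence the Neumann series converges for large $w_0$, and $m-1$ and $m'$ are $O((\Lambda+1)/w_0)$. By Cauchy's theorem the direction may be kept locally constant, so $m$ is holomorphic in $(\alpha,\lambda)$.

The bound $|V_\alpha-V_0|\le C\min(|\alpha|^2,|v|^{-2})$ gives $N_n(\alpha)=N_n(0)+O(|\alpha|)$. The solutions for $\alpha$ and $-\alpha$ satisfy the same equation. Evaluating their Wronskian at $w=1/|\alpha|$ gives $N_n(\alpha)-N_n(-\alpha)=O(ke^{-2k(1/|\alpha|-w_0)})$.
\end{proof}

Let $\Hh=H^1(Y^c)$, and let $\omega(v)=v_0(w_0)$. Define $A(\alpha,\lambda):\Hh\to\Hh^*$ by the symmetric bilinear form
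\[
\int_{Y^c}(\nabla\phi\cdot\nabla v-\lambda\phi v)\,dA+\sum_{n\ne0}N_n\,\phi_n(w_0)\,v_{-n}(w_0),
\]
and put
\[
B(\alpha,\lambda)\phi=\big(A(\alpha,\lambda)\phi,\ \omega(\phi)\big).
\]
Both operators are admissible, and $A$ is Fredholm of index zero. For a disjoint union $Y_1\sqcup Y_2$ we take direct sums. Norms without a subscript are those of $\Hh$ and $\Hh^*$.

Call an eigenfunction of $Y(\alpha)$, $\alpha\ge0$, {\em cuspidal} if it has finite energy and its zeroth mode vanishes in the end. For $\alpha>0$ this means that it vanishes at the cone point. By Green's formula, $\ker B(\alpha,\lambda)$ consists of the restrictions of the cuspidal eigenfunctions. In particular it is trivial unless $\lambda\ge0$. The transpose of $B$ is $(\phi,p)\mapsto A\phi+p\omega$. Therefore, on a connected core:
\begin{equation}\label{Line}
\parbox{0.85\textwidth}{If $\|Bv\|\ge\kappa\|v\|$ for all $v$, then the solutions $(\phi,p)$ of $A\phi=p\omega$ form a line, and a solution with error $\eta$ is within $\eta/\kappa$ of this line.}
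\end{equation}

Let $\Delta^\flat$ be the operator on $L^2(X_t)$ obtained by restricting the Dirichlet form to functions that are constant on $\gamma$. Its eigenvalues are at least those of $\Delta$. Unlike $\Delta$, it commutes with any isometry of one side of $\gamma$, extended by the identity on the other side.

\begin{lem}\label{Decouple}
Let $\psi$ be an $L^2$-normalized eigenfunction of $\Delta$ or $\Delta^\flat$ with eigenvalue $\lambda\le\Lambda$. Then $\Gamma^{-C}\le\|\psi\|\le C$, and on each core
\begin{equation}\label{Approx}
A(it,\lambda)\psi=\psi_0'(w_0)\,\omega+O(e^{-c/t}).
\end{equation}
Eigenvalues of $\Delta$ and $\Delta^\flat$ of the same rank, up to $\Lambda$, differ by $O(e^{-c/t})$. The same holds for the eigenlines, if the eigenvalue is separated from the others by a fixed power of $t$.
\end{lem}

\begin{proof}
We may assume that $\lambda V_{it}\le1$ on the collar. By the maximum principle for (\ref{Mode}), the nonzero modes decay at rate at least $k/2$ away from the cores. The Wronskian of $\psi_n$ and $E_n$, evaluated at $w=1/t$, gives $\psi_n'(w_0)+N_n\psi_n(w_0)=O(ke^{-k(1/t-w_0)})$. Green's formula now gives (\ref{Approx}). The nonzero modes are controlled by their values on the cores, and the zeroth mode by its Cauchy data; this gives the lower bound on $\|\psi\|$.

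Cutting off the nonzero modes near $\gamma$ turns an eigenfunction of either operator into a quasimode for both, with error $O(e^{-c/t})$. There are $O(T)$ eigenvalues below $\Lambda$, so the last assertions follow from the minimax principle and the spectral theorem.
\end{proof}

\begin{lem}[Crossing Lemma]\label{Cross}
Let $E$ be spanned by $d+2$ orthonormal eigenfunctions of $\Delta$, or of $\Delta^\flat$, with eigenvalues in $[\lambda,\lambda+\eta]$, where $\lambda\le\Lambda$ and $e^{-c/t}\le\eta\le\Gamma^{-C'}$ with $C'$ large. Then $E$ has a subspace of dimension $d+1$ on which
\[
\|\phi\|\ge c\|\phi\|_{L^2(X_t)},\qquad \|B(it,\lambda)\phi\|\le\Gamma^C\eta^{1/2}\|\phi\|.
\]
\end{lem}

\begin{proof}
Let $L\phi=(\phi_0(w_0),\phi_0'(w_0))$ be the Cauchy data of the zeroth mode on $\partial Y_1^c$. By (\ref{Approx}) and the symmetry of $A$ on $Y_1^c$, we have $\det(L\phi,L\psi)=O(\eta)$ for unit vectors $\phi,\psi\in E$. Hence the second singular value of $L$ is $O(\eta^{1/2})$, and $L=O(\eta^{1/2})$ on a subspace of codimension one. On this subspace the zeroth mode is $O(\Gamma^C\eta^{1/2})$ throughout the collar, by (\ref{Zero}). Now (\ref{Approx}) bounds $B\phi$ on both cores. The $L^2$-norm of $\phi$ is carried by the cores and the nonzero modes, and their contribution is $O(\|\phi\|+\eta)$.
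\end{proof}

\section{From short geodesics to cone points}\label{Cone}

Let $Y$ be a surface with one cusp, or a disjoint union of two. We call $Y$ {\em $d$-regular} if for each $\Lambda$ and each large $w_0$ there is $M$ with the following property. For small $t$, for $\alpha\in\{t,it\}$, and for $0\le\lambda\le\Lambda$, there is no subspace of dimension $d+1$ on which
\[
\|B(\alpha,\lambda)\phi\|\le t^M\|\phi\|.
\]
The union of a $d$-regular and a $0$-regular surface is $d$-regular.

\begin{thm}\label{Regular}
\begin{enumerate}
\item[(a)] A residual set of once-punctured tori, and a residual set of pairs of them, are $1$-regular.
\item[(b)] Suppose that some closed surface of genus $h\ge2$ has simple spectrum. Then a residual set of surfaces of genus $h$ with one cusp are $0$-regular.
\end{enumerate}
\end{thm}

\begin{proof}
Let $d=1$ in (a) and $d=0$ in (b). For $j\ge1$ consider the set of $Y$ for which there is $\alpha\in(0,1/j)$ such that $Y(\alpha)$ has at most $d$ independent cuspidal eigenfunctions for each $\lambda\le j$. This set is open, and it is dense by Lemma \ref{Open} below. If $Y$ lies in all of these sets, then Proposition \ref{Elim} shows that $Y$ is $d$-regular.
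\end{proof}

\begin{lem}\label{Open}
Let $\alpha$ range over small positive angles.
\begin{enumerate}
\item[(a)] For a dense set of $(Y,Y',\alpha)$, with $Y$ and $Y'$ tori, the cuspidal eigenfunctions of $Y(\alpha)\sqcup Y'(\alpha)$ with a given eigenvalue span at most a line, and each has a nonzero first Fourier mode.
\item[(b)] Under the hypothesis of Theorem \ref{Regular}(b), a dense set of the cone surfaces $Y(\alpha)$ of genus $h$ have no cuspidal eigenfunction.
\end{enumerate}
\end{lem}

\begin{proof}
A cone surface $Y(\alpha)$ has a geodesic triangulation whose only vertex is the cone point, for instance a Delaunay triangulation \cite{GGLSW}. We deform the surface by changing the edge lengths. Under a small change the pants curves persist as closed geodesics, so the new surface is $\tilde Y(\tilde\alpha)$ with $(\tilde Y,\tilde\alpha)$ near $(Y,\alpha)$.

Identify each triangle with a fixed simplex by means of barycentric coordinates in the hyperboloid model. These identifications agree along edges, and the metric becomes analytic in the edge lengths, with values in $L^\infty$. So eigenvalues and eigenfunctions have analytic branches along any analytic path.

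In polar coordinates at the cone point, the $n$-th mode of an eigenfunction $\psi$ is a multiple $a_n(\psi)$ of the regular radial solution. Let $q$ be a singular radial solution times $e^{-2\pi inx}$, and let $\chi$ be a fixed cutoff equal to $1$ near the vertex. Green's formula gives $a_n(\psi)$, up to a nonzero factor, as $\int(\psi\nabla q-q\nabla\psi)\cdot\nabla\chi$. Locally along the path this is an analytic functional on $H^1$.

Group together the branches that are identically equal. Each group spans an analytic bundle, which is a full eigenspace outside a countable set of parameters. The rank of an analytic bundle map is maximal outside a discrete set. So a bound on the dimension of the common kernel of certain $a_n$, valid on every eigenspace at one point of the path, holds at all but countably many points. It therefore suffices to join the given surface by an analytic path to one surface with the asserted property.

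(b) The admissible edge lengths form a convex set. As they are scaled to zero, the cone angle tends to $(4h-2)\pi>2\pi$. Hence for some edge lengths the angle is $2\pi$, and we have a smooth surface with a marked point. The triangulation persists when the surface and the point are moved slightly. By Lemma \ref{Link}(c) we may assume that the spectrum is simple. We then move the point off the countably many nodal sets.

(a) A torus consists of two congruent triangles. We use their angles $\vartheta_1,\vartheta_2,\vartheta_3$ as parameters; the sum is $\alpha/2$. The side opposite $\vartheta_1$ has length $l$ with
\[
\cosh l-1=\kappa\cdot\frac{2\cos\frac12(\vartheta_2+\vartheta_3-\vartheta_1)}{\sin\vartheta_2\sin\vartheta_3},\qquad\kappa=\cos\frac\alpha4 .
\]
Hence the metric divided by $\kappa$ extends analytically to $\alpha=2\pi$. There it is flat, and every flat torus of area $4$ occurs. The pairs of angle triples with a common sum at most $\pi$ form a convex set. For a generic pair of flat tori, each positive eigenspace of the union is spanned by $\cos(\xi\cdot z)$ and $\sin(\xi\cdot z)$ on one of the tori. Only the sine vanishes at the vertex, and its gradient there is nonzero. No nonzero locally constant function is cuspidal.
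\end{proof}

\section{A ray without crossings}\label{Ray}

If $Y_1\sqcup Y_2$ is $d$-regular, then Lemma \ref{Cross} with $\eta=e^{-c/t}$ shows that, for small $t$,
\begin{equation}\label{Mult}
\text{every eigenvalue of $X_t$ in $[0,\Lambda]$ has multiplicity at most $d+1$.}
\end{equation}
To apply this with $d=0$ we need the hypothesis of Theorem \ref{Regular}(b).

\begin{prop}\label{Simple}
In every genus $g\ge2$ some closed surface has simple spectrum.
\end{prop}

\begin{proof}
Let $\gamma$ cut off a torus. By Theorem \ref{Regular} and induction on $g$, we can choose a $1$-regular limit surface whose components of genus at least two are $0$-regular. By (OR), a once-punctured torus has no cusp form with eigenvalue at most $\frac14$. So on its core $B(it,\lambda)$ is uniformly bounded below for $0\le\lambda\le\frac14+\delta$, with some $\delta>0$. By Lemma \ref{Cross}, the eigenvalues of $X_t$ below $\frac14+\delta$ are simple for small $t$.

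Suppose that two branches are identical. By (W) they are bounded. By (\ref{Mult}) no other branch meets them for small $t$, so their ranks are eventually constant. By (\ref{Quarter}) they then fall below $\frac14+\delta$, a contradiction. Hence $X_t$ has simple spectrum for all but countably many $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Limit}]
By Proposition \ref{Simple} and Theorem \ref{Regular}(b), a residual set of limit surfaces are $0$-regular. The first assertion is then (\ref{Mult}). The second follows from (W) and (\ref{Quarter}).
\end{proof}

\section{Permuting the small eigenvalues}\label{Small}

From now on $g\ge3$, the surface $Y_1$ has genus two, and $Y_2$ has genus $g-2$.

Build $Y_1$ from three pairs of pants $P,Z_+,Z_-$. The cusp lies in $P$. A curve $\beta_\pm$ joins $P$ to $Z_\pm$, and two curves $\gamma_1,\gamma_2$ join $Z_+$ to $Z_-$. Let $Y_1(u,\tau)$ have the lengths
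\[
\ell(\beta_\pm)=\epsilon a(1\pm\tau),\qquad\ell(\gamma_1)=\ell(\gamma_2)=u=\epsilon s.
\]
Choose the twists symmetrically, so that a reflection $R$ maps $Y_1(u,\tau)$ to $Y_1(u,-\tau)$ and exchanges $Z_+$ and $Z_-$. For $\tau=0$ its fixed set consists of $\gamma_1$, $\gamma_2$ and the geodesic line in $P$ that separates $\beta_+$ from $\beta_-$. The same holds when the cusp is opened. The words `even' and `odd' refer to $R$.

Build $Y_2$ from a chain of pants $P_1,\dots,P_{2g-5}$, with the cusp in $P_1$. Consecutive pants are joined alternately by two curves and by one, and the last is also glued to itself. Let all these curves have lengths in $[\epsilon,\epsilon+\epsilon^2]$. Their twists, and the twist along $\gamma$, are arbitrary.

Write $X(u,\tau,t)$ for the resulting closed surface. Put $u_0=\epsilon s_+$. Let $U$ be the set of $Y_1$ whose four lengths differ from those of $Y_1(u_0,0)$ by less than $\epsilon^2$.

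\begin{thm}\label{Graph}
The constants $a$, $s_+$ and $\epsilon$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] For $|\tau|\le\frac12$, $u_0\le u\le5$ and $t\le\epsilon$, the eigenvalues $\lambda_1,\dots,\lambda_{2g-4}$ of $X(u,\tau,t)$ are simple. For $Y_1\in U$ and $t\le\epsilon$, the eigenvalues $\lambda_1,\dots,\lambda_{2g-3}$ of $X_t$ are simple.
\item[(b)] All markings of $X(u_0,0,\epsilon)$ by orderings of the ranks $1,\dots,2g-3$ are linked.
\item[(c)] $Y_2$ has $2g-5$ eigenvalues below $\frac18$, and each $Y_1\in U$ has three. For $|\tau|\le\frac12$ the surface $Y_1(u_0,\tau)$ has three distinct eigenvalues below $\frac18$, and for $\tau=\frac12$ none of them is cuspidal. For $u_0\le u\le5$ the two lowest eigenvalues of $Y_1(u,0)$ are simple and below $\frac18$, with even eigenfunctions.
\end{enumerate}
\end{thm}

We use the graph approximation of \cite{CCdV} and \cite{Brg}, in the following form. Let the pants curves $e$ have bounded lengths $\ell_e$, with $\ell_e/\epsilon\to c_e\in[0,\infty]$ as $\epsilon\to0$. On functions on the dual graph that are constant across the edges with $c_e=\infty$, consider the form
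\[
\sum_{e=vv'}c_e\big(f(v)-f(v')\big)^2
\]
relative to $\sum f(v)^2$. Then the lowest eigenvalues of the surface, multiplied by $2\pi^2/\epsilon$, converge to the eigenvalues of this form, and the next one tends to infinity. The eigenfunctions subconverge to eigenvectors, viewed as functions that are constant on each pair of pants.

To recall the proof: pants with bounded boundary lengths satisfy a uniform Poincar\'e inequality, so a function of energy $O(\epsilon)$ is nearly constant on each of them. A thin collar has conformal length asymptotic to $\pi/\ell_e$, so joining two constants across it costs at least $(1+o(1))\ell_e/\pi$ times their squared difference. Interpolating linearly in $w$ attains this bound. The argument also allows cusps.

\begin{proof}[Proof of Theorem \ref{Graph}]
The dual graph is the triangle $PZ_+Z_-$ together with a tail $P,P_1,\dots,P_{2g-5}$. The edge $PP_1$ has weight $c=\lim t/\epsilon\in[0,1]$.

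First let $c=1$. A multiple eigenvalue is positive and has an eigenvector $f$ that vanishes at the end of the tail. Then $f$ vanishes on the whole tail and at $P$. The equation at $P$ and orthogonality to constants give
\begin{equation}\label{Tri}
(1+\tau)f(Z_+)+(1-\tau)f(Z_-)=0,\qquad f(Z_+)+f(Z_-)=0.
\end{equation}
Hence $\tau=0$ and $f$ is the odd vector, whose eigenvalue is $a+4s$. So the spectrum is simple except where $\tau=0$ and $a+4s$ equals one of the $2g-4$ positive even eigenvalues. The even eigenvalues are simple and independent of $s$.

Take $a$ smaller than the lowest eigenvalue of the tail with the condition $f(P)=0$. By interlacing, the positive even eigenvalues then exceed $a$. Thus, as $s$ increases from $0$ to a large value $s_+$, the odd eigenvalue moves from rank $1$ to rank $2g-3$. Surround each crossing by a small rectangle in the $(s,\tau)$-plane. The parity argument shows that the lower eigenline is not orientable along its boundary. For small $\epsilon$ the same is true on the surfaces, and the other ranks up to $2g-3$ are simple on the rectangle. These ranks are also simple along fixed paths that join $(s_+,0)$ to the rectangles and avoid the crossings. Lemmas \ref{Swap} and \ref{Link} give all adjacent transpositions, and hence (b).

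For $s=\infty$ the graph is a weighted path with $2g-3$ vertices, independent of $\tau$. Its spectrum is simple if $c>0$. If $c=0$, it consists of $0$, $3a$, and the simple spectrum of the path $P_1,\dots,P_{2g-5}$. For small $a$ the positive eigenvalues are again distinct. So if $s_+$ is large, the eigenvalues of ranks $1,\dots,2g-3$ are distinct for all $s\in[s_+,\infty]$, $|\tau|\le\frac12$ and $c\in[0,1]$; the last is infinite when $s=\infty$. A compactness argument gives (a), since $\lambda_0$ is always simple.

Part (c) follows in the same way from the graphs of $Y_1$ and $Y_2$. For $\tau=0$ the second eigenvector of the triangle is even. For $\tau=\frac12$, by (\ref{Tri}), no eigenvector of the triangle vanishes at $P$, whereas a cusp form has mean zero on the horocycles in $P$.
\end{proof}

\section{Crossing the threshold}\label{Threshold}

We now fix $a$, $s_+$, $\epsilon$, $Y_2$ and the twist along $\gamma$, and we let $t$ tend to zero.

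\begin{thm}\label{Neck}
Let $K\ge2g-2$ and let $t$ be small.
\begin{enumerate}
\item[(a)] For $Y_1$ in a given compact subset of $U$, the eigenvalues $\lambda_1,\dots,\lambda_K$ of $X_t$ are simple.
\item[(b)] For $2g-3\le j<K$, the marking $(1,\dots,K)$ of $X(u_0,0,t)$ is linked to the marking in which $j$ and $j+1$ are exchanged.
\end{enumerate}
\end{thm}

Let $\nu(u)$ be the lowest odd eigenvalue of $Y_1(u,0)$. It is the Dirichlet ground state of one half $\Sigma$ of this surface, and so it is analytic in $u$. The next lemma carries it across $\frac14$. We identify the cores so that $R$ is a fixed involution when $\tau=0$.

\begin{lem}\label{Shuttle}
There are $u_0<u_*<u_1\le5$, $\delta>0$, and analytic functions $\mu(u,\tau)$ and $b(u,\tau)$ near $[u_0,u_1]\times\{0\}$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\mu(u,0)=\nu(u)$, $\nu(u_0)<\frac18$, $\nu\le\frac14$ on $[u_0,u_*]$, and $\nu(u_1)>\frac14$. The other odd eigenvalues exceed $\frac14+2\delta$.
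\item[(b)] We have $b=\tau^r(b_r(u)+O(\tau))$ for some $r$, where $b_r$ has finitely many zeros in $[u_0,u_1]$, all of them in $[u_0,u_*]$.
\item[(c)] Let $|\lambda-\frac14|\le\delta$, $|\tau|\le\delta$, and let $v$ be a unit vector on the two cores with $\|B(it,\lambda)v\|\le\eta$. Then
\[
|\lambda-\mu(u,\tau)|+|b(u,\tau)|\le C(\eta+t).
\]
If $\tau=0$ and $v$ is even on $Y_1^c$, then $\eta+t\ge c$.
\end{enumerate}
\end{lem}

\begin{proof}
The interior of $\Sigma$ is topologically a pair of pants, and its area is $3\pi$. Let $D\subset\Sigma$ be a compact domain. After its holes that are discs are filled in, $D$ is a disc, an annulus, or a pair of pants. In the first two cases $|\partial D|\ge|D|$, by the hyperbolic isoperimetric inequality. In the third, $|\partial D|\ge2u$. So Cheeger's inequality gives $\nu\ge\frac14$ for $u\ge3\pi/2$.

By Theorem \ref{Graph}(c), $\nu(u_0)$ is the third eigenvalue of $Y_1(u_0,0)$, whose graph eigenvector is odd, and it is less than $\frac18$. Since $\nu$ is analytic, it exceeds $\frac14$ somewhere in $(u_0,5)$. Let $u_*$ be the infimum of such points.

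Consider the pseudo-Laplacian \cite{CdV} of $Y_1(u,\tau)$, obtained by restricting the Dirichlet form to functions whose zeroth mode vanishes for $w\ge w_0$. Its spectrum is discrete. By (OR) and the minimax principle, at most three of its eigenvalues lie in $[0,\frac14]$. As $w_0\to\infty$, its lowest eigenvalues converge to the eigenvalues of $Y_1$ below $\frac14$. Fix a large $w_0$.

Odd functions have no zeroth mode, so $\nu(u)$ is an eigenvalue of the pseudo-Laplacian. By Theorem \ref{Graph}(c), for $u\in[u_0,u_*]$ it is the third one, it is simple, and the fourth exceeds $\frac14$. The third eigenvalue is also simple along $\{u_0\}\times[0,\frac12]$. Near these two segments it is therefore an analytic function $\mu$, with an analytic unit eigenfunction $\phi$. Define $b$ by $A(0,\mu)\phi=b\,\omega$. Then $b=0$ exactly when $\phi$ is cuspidal. By Theorem \ref{Graph}(c), $b(u_0,\frac12)\ne0$, so $b$ is not identically zero. Choosing $\delta$ small and $u_1$ close to $u_*$ gives (a) and (b).

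For (c), replace $it$ by $0$, at a cost $O(t)$. By Theorem \ref{Graph}(c) and (OR), $Y_2$ has no cusp form with eigenvalue near $\frac14$. So $v=O(\eta+t)$ on $Y_2^c$. On $Y_1^c$, change $v$ by $O(\eta)$ so that $\omega(v)=0$, and extend it by the solutions $E_n$. The result is an approximate eigenfunction of the pseudo-Laplacian, whose only eigenvalue near $\frac14$ is $\mu$. Hence $\lambda-\mu=O(\eta+t)$, and $v$ is within $O(\eta+t)$ of a multiple of $\phi$. Applying $A$ gives $b=O(\eta+t)$. When $\tau=0$ the function $\phi$ is odd, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Neck}]
Say that a {\em collision} occurs if $\lambda_{i+1}-\lambda_i\le t^M$ for some $i$ with $2g-3\le i\le K$. By (OR) and (\ref{Quarter}), $\lambda_i$ is then $\frac14+o(1)$. Fix $M$ so large that, at a collision, Lemma \ref{Cross} gives a unit vector $v$ with $\|B(it,\lambda_i)v\|\le t$. In the absence of a collision, Theorem \ref{Graph}(a) shows that the ranks $1,\dots,K$ are simple.

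If $Y_1\in U$, then by Theorem \ref{Graph}(c) and (OR) neither $Y_1$ nor $Y_2$ has a cusp form with eigenvalue $\frac14$. So there is no collision for small $t$. This proves (a).

For (b), let $u\in[u_0,u_1]$ and let $\tau$ be small. By Lemma \ref{Shuttle}(c), a collision at $X(u,\tau,t)$ implies
\begin{equation}\label{Coll}
|\lambda_i-\mu(u,\tau)|+|b(u,\tau)|\le Ct.
\end{equation}
The eigenvalues in question are Lipschitz in $(u,\tau)$, uniformly in $t$, because the metric varies only on one core.

The reflection $R$, extended by the identity beyond $\gamma$, conjugates $\Delta^\flat$ at $(u,\tau)$ to $\Delta^\flat$ at $(u,-\tau)$. For $\tau=0$, let $e_0\le e_1\le\cdots$ be the even eigenvalues of $\Delta^\flat$, and let $\nu_t$ be the lowest odd one. The metrics of $Y_1(it)$ and $Y_1$ agree up to a factor $1+O(t)$ outside $\{w>t^{-1/2}\}$, and odd eigenfunctions are negligible on that set. So $\nu_t=\nu+O(t)$, and the other odd eigenvalues exceed $\frac14+\delta$. By (OR) and the test functions used for (\ref{Quarter}),
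\begin{equation}\label{Window}
\max(\nu_t,e_j)>\tfrac14,\qquad e_j\le\tfrac14+o(1).
\end{equation}
By Lemma \ref{Cross} with $\Gamma=T$ and the last assertion of Lemma \ref{Shuttle}(c), there is $C_1>2$ such that the even eigenvalues in $[\frac14-T^{-2},\frac14+\delta]$ are more than $10\kappa$ apart, where $\kappa=T^{-C_1}$. Put $\tau_0=T^{-C_2}$, with $C_2$ much larger than $C_1$.

We claim that no collision occurs on the lines $\tau=\pm\tau_0$. If one did, then (\ref{Coll}) and Lemma \ref{Shuttle}(b) would give $b_r(u)=O(\tau_0)$. For large $C_2$ it would follow that $|u-u'|\le T^{-11}$, where $u'\in[u_0,u_*]$ is one of the finitely many zeros of $b_r$. At $(u',0)$ the eigenvalues of $\Delta^\flat$ of ranks $i$ and $i+1$ would then be within $T^{-10}$ of $\nu(u')\le\frac14$. The larger one exceeds $\frac14$ by (OR), so $\nu(u')=\frac14$ when $t$ is small. At least one of the two eigenvalues is even. This contradicts Lemma \ref{Barrier} below, and proves the claim.

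By (\ref{Window}) and Lemma \ref{Shuttle}(a), the difference $\nu_t-e_j$ is less than $-\kappa$ at $u_0$ and greater than $\kappa$ at $u_1$. Choose an interval $[u_-,u_+]$ on which $|\nu_t-e_j|\le\kappa$, with $\nu_t-e_j=\pm\kappa$ at $u_\pm$. On this interval $e_j>\frac14-\kappa$, so all other even eigenvalues are at least $9\kappa$ from $\nu_t$. Thus $\nu_t$ and $e_j$ occupy the ranks $j$ and $j+1$.

Let $Q=[u_-,u_+]\times[-\tau_0,\tau_0]$. Since $\tau_0=o(\kappa)$, the pair $\lambda_j,\lambda_{j+1}$ stays isolated on $Q$, and all other eigenvalues stay at least $\kappa$ from $\mu$. By (\ref{Coll}) there is no collision on $Q$ with $i\ne j$. On $\partial Q$ we have $\lambda_{j+1}-\lambda_j>t^M$: on the horizontal sides by the claim, and on the vertical sides by the choice of $u_\pm$.

The parity argument shows that the rank $j$ eigenline of $\Delta^\flat$ is not orientable along $\partial Q$. By Lemma \ref{Decouple} the same holds for $\Delta$. Lemma \ref{Swap} now gives a loop that exchanges $j$ and $j+1$ and fixes the other ranks up to $K$. Finally, the path from $(u_0,0)$ to $(u_0,\tau_0)$ and on to $(u_-,\tau_0)$ is free of collisions, by (a) and the claim. Apply Lemma \ref{Link}.
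\end{proof}

\begin{lem}\label{Barrier}
Let $u'\in[u_0,u_*]$. For small $t$, the operator $\Delta^\flat$ on $X(u',0,t)$ has no even eigenvalue within $T^{-10}$ of $\frac14$.
\end{lem}

\begin{proof}
Let $\psi$ be such an eigenfunction, with $\|\psi\|=1$. By Lemma \ref{Shuttle}(c), $B(0,\frac14)$ is bounded below on $Y_2^c$ and on the even functions on $Y_1^c$. By (\ref{Line}), on each core the corresponding solutions of $A(0,\frac14)\phi=p\,\omega$ form a line. Their Cauchy data $(\omega(\phi),p)$ are nonzero, since $B$ is injective. So by (\ref{Approx}), the solution $f$ of (\ref{Zero}) defined by $\psi$ has Cauchy data $a_in_i+O(T^{-10})$ at the two ends of the collar. Here $n_1,n_2$ are fixed nonzero vectors, and $|a_1|+|a_2|\ge c$.

Let $f_i$ solve $f''=\frac14({\rm sech}^2\rho)f$ with Cauchy data $n_i$ at the $i$-th end. By the bounds on the transfer matrices, the Cauchy data of $a_1f_1-a_2f_2$ at $\rho=0$ are $O(T^{-5})$.

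Let $\varphi_1$ and $\varphi_2$ be the solutions that tend to $1$ as $\rho\to-\infty$ and $\rho\to+\infty$. The first is convex and increasing, hence unbounded, so the two are independent. Let $\chi$ be the solution with $\chi-\rho\to0$ at $-\infty$. If $n_1=(q,p)$, then
\[
f_1=(q+pT+o(1))\,\varphi_1+(p+o(1))\,\chi.
\]
Whether or not $p=0$, the Cauchy data of $f_1$ at $0$ are those of $c_1(\varphi_1+o(1))$ with $|c_1|\ge c$. The same holds for $f_2$ and $\varphi_2$. Hence $a_1$ and $a_2$ are $O(T^{-5})$, a contradiction.
\end{proof}

\section{Genus three}\label{Three}

When $g=3$ the surface $Y_2$ is a torus. Its elliptic involution forces cusp forms, so Theorem \ref{Limit} does not apply. We show that the resulting crossings are avoided by an exponentially small amount.

\begin{thm}\label{ThreeThm}
Let $g=3$. There are $Y_1\in U$, a torus $Y_2$ as in \S\ref{Small}, and a twist along $\gamma$ such that, for each $\Lambda$, all eigenvalues of $X_t$ in $[0,\Lambda]$ are simple when $t$ is small.
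\end{thm}

\begin{proof}
In this proof $\phi_n$ denotes the $n$-th Fourier coefficient on the boundary of a core.

{\em Choice of $Y_1$.} Take a $0$-regular $Y_1\in U$ with $\ell(\beta_+)\ne\ell(\beta_-)$. Near any given value of $\lambda$, Schur's complement reduces $A\phi=p\,\omega$ on $Y_1^c$ to $m$ equations in $m+1$ unknowns. The vector of cofactors gives an admissible solution $G(\alpha,\lambda)$. It is nonzero wherever $B$ is injective, and it then spans the line (\ref{Line}).

For $\alpha=0$ and generic $\lambda=s(1-s)$, this line is spanned by the Eisenstein series. Up to a nonzero factor, its first Fourier coefficient for large $s$ is
\[
\sum_\sigma e^{-s\ell(\sigma)}e^{2\pi ix(\sigma)}
\]
\cite[Theorem 3.4]{Iwn}. The sum is over oriented geodesics from the cusp to itself, $\ell(\sigma)$ is the truncated length, and $x(\sigma)$ is the position at which $\sigma$ leaves the cusp. Since $\epsilon$ is small, the shortest $\sigma$ lies in $P$. It is the simple arc separating $\beta_+$ from $\beta_-$. Its ends divide the horocycle in the ratio $\cosh\frac12\ell(\beta_+):\cosh\frac12\ell(\beta_-)$, so they are not antipodal, and the two leading terms do not cancel. Hence $G_1(0,\cdot)\not\equiv0$. It follows that for small $\alpha>0$ the set $F_\alpha$ of zeros of $G_1(\alpha,\cdot)$ in $[0,\Lambda]$ is finite.

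{\em Choice of $Y_2$ and the twist.} For $\lambda\le\Lambda$, the property in Lemma \ref{Open}(a) holds on an open dense set of $(Y,Y',\alpha)$. By the Kuratowski--Ulam theorem, for a residual set of $\alpha$ it holds on an open dense set of pairs $(Y,Y')$. For such $\alpha$, no $\lambda\le\Lambda$ is a cuspidal eigenvalue of $Y(\alpha)$ for all $Y$ in an open set. So for an open dense set of tori $Y$, the cuspidal eigenvalues of $Y(\alpha)$ up to $\Lambda$ avoid $F_\alpha$, and each has a single cuspidal eigenfunction $\phi$, with $\phi_1\ne0$.

Choose such angles $\alpha_j\to0$ for $\Lambda=j$, so small that $Y_1(\alpha_j)$ has no cuspidal eigenvalue up to $j$. By Baire's theorem we can choose one $Y_2$ that is good for every $j$. It is $1$-regular by Proposition \ref{Elim}. For $|\zeta|=1$ define, on $Y_2^c$,
\[
B_\zeta\phi=\big(B\phi,\ \zeta G_{-1}\phi_1+\zeta^{-1}G_1\phi_{-1}\big).
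\]
At $\alpha_j$, both $G$ and each cuspidal $\phi$ are multiples of real functions, with nonzero first coefficients. So for all but countably many $\zeta$, the operator $B_\zeta(\alpha_j,\lambda)$ is injective for all $j$ and all $\lambda\le j$. Fix such a $\zeta$, and let its argument be the twist angle. By Proposition \ref{Elim}, for each $\Lambda$ there is $M$ with
\begin{equation}\label{Aug}
\|B_\zeta(it,\lambda)\phi\|\ge t^M\|\phi\|,\qquad0\le\lambda\le\Lambda.
\end{equation}

{\em Absence of crossings.} Suppose that $\phi$ and $\psi$ are real orthonormal eigenfunctions of $X_t$ with the same eigenvalue $\lambda\le\Lambda$. By Lemma \ref{Cross} we may assume that $\|\phi\|\ge c$ and $B\phi=O(e^{-c/t})$. Since $Y_1$ is $0$-regular, $\phi=O(e^{-c/t})$ on $Y_1^c$.

The norm of $\psi$ on $Y_1^c$ is at least $t^C$. Otherwise the zeroth mode of $\psi$ would be smaller than a high power of $t$ throughout the collar, and the span of $\phi$ and $\psi$ would contradict $1$-regularity. So by (\ref{Approx}) and (\ref{Line}), on $Y_1^c$ we have $\psi=\kappa G+O(e^{-c/t})$ with $|\kappa|\ge t^C$.

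The elliptic involution $\iota$ of $Y_2(it)$ acts on the collar by $x\mapsto x+\frac12$. Apply Green's formula on $Y_2(it)$ to the pairs $(\phi,\psi)$ and $(\phi,\psi\circ\iota)$, and subtract. This gives
\[
\sum_{n\ {\rm odd}}W_n\big(\zeta^n\phi_n^{(2)}\psi_{-n}^{(1)}-\zeta^{-n}\phi_n^{(1)}\psi_{-n}^{(2)}\big)=0,
\]
where the superscript indicates the core. Here $W_n$ is the Wronskian of the two solutions of (\ref{Mode}) with boundary values $(1,0)$ and $(0,1)$ on the collar. Let $L=\pi/t-2w_0$ and $k'=(k^2-1)^{1/2}$. Sturm comparison gives
\[
\frac{k}{\sinh kL}\le W_n\le\frac{k'}{\sinh k'L},
\]
so $W_n/W_1=O(e^{-c|n|/t})$ for $|n|\ge3$. Dividing by $\kappa W_1$, we find that $B_\zeta\phi=O(e^{-c/t})$ on $Y_2^c$. This contradicts (\ref{Aug}) for small $t$.
\end{proof}

\section{Proof of the Main Theorem}\label{End}

\begin{proof}[Proof of Theorem \ref{Main}]
By Theorem \ref{Limit} if $g\ge4$, and by Theorem \ref{ThreeThm} if $g=3$, there is a ray $X_t$, with $Y_1\in U$ and $Y_2$ as in \S\ref{Small}, on which the eigenvalues in any bounded interval are eventually simple. By (W), each branch is eventually simple and of constant rank. Call this rank its {\em label}. By (\ref{Quarter}) every rank occurs as a label.

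Choose a surface $X_*=X_{t_*}$ with $t_*\le\epsilon$ and simple spectrum, and index its eigenvalues by the labels of their branches. By Theorem \ref{Graph}(a), labels and ranks agree up to $2g-3$. Each analytic loop at $X_*$ permutes the positive labels. Let $\mathcal G$ be the group generated by these permutations. By Lemma \ref{Link}, markings of $X_*$ in the same $\mathcal G$-orbit are linked. The group contains two kinds of elements.
\begin{enumerate}
\item[(i)] For $2g-3\le j<K$, an element that acts on $\{1,\dots,K\}$ as the transposition of $j$ and $j+1$. To obtain it, follow the ray until the labels $1,\dots,K$ are the ranks, move $Y_1$ within $U$ to $Y_1(u_0,0)$, apply Theorem \ref{Neck}(b), and return.
\item[(ii)] For each permutation of $\{1,\dots,2g-3\}$, an element that induces it. This follows in the same way from Theorem \ref{Graph}(a) and (b).
\end{enumerate}

Consider an $N$-tuple of distinct positive labels, and suppose that one of its entries is at most $2g-4$. Using (i), arrange that $2g-3$ is not an entry, without moving the entries below it. Using (ii), exchange the chosen entry with $2g-3$. This lowers the number of entries that are at most $2g-4$. After finitely many steps all entries are at least $2g-3$. By (i), all such tuples lie in one orbit. Hence all $N$-markings of $X_*$ are linked.

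Finally, a straight segment links any $N$-marked surface to some $N$-marking of $X_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Irred}]
Surfaces with simple spectrum are dense, by Proposition \ref{Simple} and Lemma \ref{Link}(c). Choose one in the given open set. Along any analytic path from it, $F$ evaluated on the marked branches is analytic and vanishes initially, so it vanishes identically. By Theorem \ref{Main}, $F$ vanishes at every $N$-marked surface. By continuity it vanishes at every surface and all distinct positive ranks. A polynomial that vanishes on all $N$-tuples of distinct elements of an infinite set is zero, which gives the last assertion.
\end{proof}

\appendix

\section{On quasi-analytic elimination}\label{QA}

We use two classical facts about asymptotic series \cite{LR}. The Ramis--Sibuya theorem states that bounded holomorphic functions on open sectors covering a punctured disc, whose differences on the overlaps are $O(e^{-c/|\alpha|})$, have a common Gevrey asymptotic expansion of order one. Watson's lemma states that a function whose Gevrey expansion of order one vanishes on a sector of opening greater than $\pi$ is identically zero.

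Apply them to an admissible scalar function $R(\alpha)$ on $S$ and to $R(-\alpha)$ on $-S$. We find that either $R\equiv0$, or there is $M$ such that
\begin{equation}\label{Dich}
|R(t)|\ge t^M\quad\text{and}\quad|R(it)|\ge t^M\qquad\text{for small }t>0.
\end{equation}

\begin{prop}\label{Elim}
Let $D$ be a disc, and let $B(\alpha,\lambda)$ be an admissible family of operators between Hilbert spaces. Suppose that $B(0,\lambda)$ is Fredholm for all $\lambda\in D$ and injective for nonreal $\lambda$. Suppose also that there are arbitrarily small $\alpha>0$ for which
\[
\dim\ker B(\alpha,\lambda)\le d\qquad\text{for all }\lambda\in D.
\]
Then for each compact $D'\subset D$ there is $M$ such that, for small $t$, $\alpha\in\{t,it\}$ and $\lambda\in D'$, there is no subspace of dimension $d+1$ on which $\|B\phi\|\le t^M\|\phi\|$.
\end{prop}

\begin{proof}
It suffices to work near one point $\lambda_0$. Let $m=\dim\ker B(0,\lambda_0)$. We may assume that $m>d$. By Schur's complement, $B$ is equivalent, through uniformly invertible operators, to the direct sum of an identity and an admissible matrix with $m$ columns. Let $P_0,\dots,P_J$ be its minors of size $m-d$. They vanish together exactly when $\dim\ker B>d$. They are all $O(\eta)$ if $\|B\phi\|\le\eta\|\phi\|$ on a subspace of dimension $d+1$.

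We may assume that $P_0(0,\cdot)\not\equiv0$. Choose a small disc $D_0$ about $\lambda_0$ with no zero of this function on its boundary. For small $\alpha$, the function $P_0(\alpha,\cdot)$ has a fixed number $q$ of zeros $z_1(\alpha),\dots,z_q(\alpha)$ in $D_0$. For $\xi\in{\mathbb C}$ put
\[
R_\xi(\alpha)=\prod_{i=1}^q\ \sum_{j=1}^J\xi^jP_j\big(\alpha,z_i(\alpha)\big).
\]
The power sums of the $q$ factors are integrals over $\partial D_0$ of admissible functions. Hence $R_\xi$ is admissible.

If $R_\xi\equiv0$ for every $\xi$, then for each small $\alpha>0$ one factor vanishes identically in $\xi$. The minors then have a common zero in $D_0$, contrary to hypothesis. So some $R_\xi$ satisfies (\ref{Dich}).

Now suppose that all the minors are $O(\eta)$ at a point $(\alpha,\lambda)$ with $\lambda$ near $\lambda_0$. Then $\lambda$ is within $O(\eta^{1/q})$ of some $z_i(\alpha)$, and so $R_\xi(\alpha)=O(\eta^{1/q})$. For $\alpha\in\{t,it\}$ this bounds $\eta$ below by a fixed power of $t$.
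\end{proof}

\end{document}
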